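\documentclass[aip,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rf}{\mathrm{f}}
\newcommand{\Af}{A_\mathrm{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Sharp validity and far-field extension of the transverse modulation equation for quenched patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove error estimates for slow modulations of the stripes that form behind a directional quench in the planar complex Ginzburg-Landau equation. Dunn, Goh, and Krewson formally derived a viscous Burgers' equation for transverse wavenumbers of size $\delta$ along the quenching line. For spectrally stable fronts and smooth, non-localized wavenumber profiles, we show that its relative error is $\cO(\delta^2+\delta^4t)$ up to times of order $\delta^{-4}$, the square of the diffusive time scale. Asymmetric sink defects show that both the error and the time scale are sharp. We determine the viscosity exactly from the wavenumber selection curve and show that it can differ from the diffusivity of pure stripes. We also derive a phase equation for the whole wake, together with its boundary condition at the quench, and prove that it is valid uniformly in the plane on the same time scale. The spectral hypotheses are verified for every quenching speed $0<c<2$ when dispersion is weak.
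\end{abstract}

\maketitle

\begin{quotation}
A moving quench lays down stripes, and bends in these stripes travel along the quenching line. Formal expansions and simulations have suggested that this motion obeys Burgers' equation. Here we prove that it does in the complex Ginzburg-Landau model, and we find how long the description lasts. We then follow the bends as they are carried into the bulk, where a second Burgers' equation, with its own coefficients, takes over. A single number, the curvature of the wavenumber selection curve, links the two equations.
\end{quotation}

\section{Introduction}

In a directionally quenched medium, patterns may form only behind an externally driven interface, whose speed selects their wavenumber; see Ref.~\onlinecite{GSrev} for a review. In the complex Ginzburg-Landau (CGL) equation, stripe-forming fronts were constructed near the linear spreading speed in Ref.~\onlinecite{GS14}. Their one-dimensional spectral stability was studied in Ref.~\onlinecite{GdR}, and slowly ramped quenches were treated in Ref.~\onlinecite{ramp}.

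Dunn, Goh, and Krewson (Ref.~\onlinecite{DGK}) considered fronts whose transverse wavenumber has size $\delta\ll1$ and varies over distances $\delta^{-1}$. A formal expansion led them to a viscous Burgers' equation on the quenching line, whose viscosity they approximated by the diffusivity of pure stripes. Their simulations suggested validity on times of order $\delta^{-2}$. They noted that their ansatz is inaccurate in the far field, and asked for a half-plane phase equation, for a boundary condition representing the quench at speeds that are not small, and for error estimates.

This work answers these questions for CGL. Theorem~\ref{t:main} justifies the Burgers' equation for all $t\ll\delta^{-4}$ and extends the approximation to the whole plane. Theorem~\ref{t:sink} finds the next correction to the speed of a sink defect, and shows that the Burgers' prediction does fail at $t\sim\delta^{-4}$. Proposition~\ref{p:coef} gives the exact viscosity. These results assume only a spectrally stable front that emits stripes, and Proposition~\ref{p:weak} provides such fronts.

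The closest rigorous results concern homogeneous media. Doelman, Sandstede, Scheel, and Schneider (Ref.~\onlinecite{DSSS}) justified Burgers' equation for one-dimensional wave trains on times $\cO(\delta^{-2})$ and constructed weak sinks. Long-time modulation results for periodic waves include Refs.~\onlinecite{JNRZ,AdR,MR}, and Ref.~\onlinecite{BNSZ} proves nonlinear stability of one-dimensional Ginzburg-Landau sources. De Rijk and van Winden (Ref.~\onlinecite{dRvW}) showed that a viscous Hamilton-Jacobi equation describes small bounded perturbations of bistable planar fronts for all time. There the one-dimensional front has a spectral gap and the gradient of the modulation decays. Here the phase is unbounded, its gradient need not decay, and the wake carries neutral modes which the front forces continually.

\section{The quenched complex Ginzburg-Landau equation}

\subsection{Quenched stripes}

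Let $a=1+\ri\alpha$, $g=1+\ri\gamma$, and $\chi(\xi)=-\mathrm{sign}(\xi)$. In the frame $\xi=x-ct$, and after factoring out an oscillation $\re^{\ri\omega t}$, the equation is
\begin{equation}\label{e:cgl}
A_t=a\Delta A+cA_\xi+(\chi-\ri\omega)A-g|A|^2A,\qquad(\xi,y)\in\R^2.
\end{equation}
Steady states $\re^{\ri k_yy}A(\xi)$ solve
\begin{equation}\label{e:tw}
0=a(A''-k_y^2A)+cA'+(\chi-\ri\omega)A-g|A|^2A,
\end{equation}
and stripes $r\re^{\ri(k_x\xi+k_yy)}$ in $\xi<0$ satisfy
\begin{equation}\label{e:disp}
r^2=1-k_x^2-k_y^2,\qquad\omega=(\gamma-\alpha)(k_x^2+k_y^2)+ck_x-\gamma.
\end{equation}
We start from a parallel front whose stripes have group velocity $-s$, directed away from the quench.

\medskip\noindent\textbf{(H1)} \emph{Equation \eqref{e:tw} with $k_y=0$ has a solution $\Af\in W^{2,\infty}(\R)$ with $\Af\to0$ as $\xi\to+\infty$ and $(|\Af|,\Af'/\Af)\to(r,\ri k)$ as $\xi\to-\infty$. Here $r>0$ and $s:=c+2(\gamma-\alpha)k>0$.}\medskip

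Linear operators below act on $\C\cong\R^2$ and are complexified when we take spectra or Fourier transforms. Perturbing the stripe as $r\re^{\ri k\xi}(1+W)$ gives the linearization
\[
L_-W=a\Delta W+(c+2\ri ak)W_\xi-2gr^2\Re W.
\]
Its symbol $\hat L_-(p)$, $p\in\R^2$, has eigenvalues $0$ and $-2r^2$ at $p=0$. The first continues as $\ri sp_1-d_\parallel p_1^2-d_\perp p_2^2+\cO(|p|^3)$, where
\[
d_\perp=1+\alpha\gamma,\qquad d_\parallel=d_\perp-2(1+\gamma^2)k^2/r^2;
\]
see Ref.~\onlinecite{AK}, or \eqref{e:sig}--\eqref{e:rho} below. We assume that the stripes are diffusively stable.

\medskip\noindent\textbf{(H2)} \emph{The eigenvalues of $\hat L_-(p)$ have negative real part for $p\neq0$, and $d_\parallel>0$.}\medskip

For $y$-independent $W$, the equation $L_-W=0$ is a system $Z'=BZ$ for $Z=(\Re W,W')\in\R^3$. The determinant of $\hat L_-(p_1,0)$ is a constant multiple of $p_1\det(\ri p_1-B)$, and its only real zero is a simple one at $p_1=0$. Hence $B$ is hyperbolic. Fix $\kappa_0>0$ with $|\Re\nu|>\kappa_0$ for all eigenvalues $\nu$ of $B$. Since $B$ is also the linearization of \eqref{e:tw} at the stripe in the variables $(\log|A|,A'/A)$, the convergence at $-\infty$ in (H1) has rate $\cO(\re^{\kappa_0\xi})$.

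The linearization about the front is $L=L_0+a\partial_y^2$, with
\[
L_0u=au_{\xi\xi}+cu_\xi+(\chi-\ri\omega)u-g(2|\Af|^2u+\Af^2\bar u),\qquad L_0(\ri\Af)=0.
\]
Let $X_\eta$ be the weighted $L^\infty(\R)$ space with norm $\|u\|_\eta=\sup\min(1,\re^{\eta\xi})|u|$. We pose $L_0$ on $X_\eta$, with domain $\{u:u,u',u''\in X_\eta\}$, and assume that the front is spectrally stable.

\medskip\noindent\textbf{(H3)} \emph{For some $\eta\in(0,\kappa_0)$, zero is an isolated, algebraically simple eigenvalue of $L_0$. With this one exception, the spectra of $L_0-a\ell^2$, $\ell\in\R$, lie in the open left half-plane. The zero eigenvalue continues as $-d\ell^2+\cO(\ell^4)$ with $d>0$.}\medskip

\begin{proposition}\label{p:coef}
Under (H1)--(H3), $\Af$ continues to fronts of \eqref{e:tw} for small $k_y$. Their frequency and horizontal wavenumber are analytic in $k_y^2$,
\[
\omega_\rf(k_y)=\omega+bk_y^2+b_4k_y^4+\cO(k_y^6),\qquad k_{x,\rf}(k_y)=k+\beta_2k_y^2+\cO(k_y^4),
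\]
and
\begin{equation}\label{e:coef}
b=\gamma-\alpha+s\beta_2,\qquad d=1+\alpha^2+\alpha b=1+\alpha\gamma+\alpha s\beta_2.
\end{equation}
\end{proposition}

In the notation of Ref.~\onlinecite{DGK}, $d=\lambda_{\mathrm{lin}}''(0)/2$ and $b=\omega_\rf''(0)/2$. That work expresses $d$ through an adjoint eigenfunction and then uses $d\approx1+\alpha\gamma$. By \eqref{e:coef}, this is exact only if $\alpha\beta_2=0$, and the true value can be read off from the selection curve. (The first identity follows by differentiating \eqref{e:disp}. Its last term differs by a sign and a factor from the formula printed in the arXiv version of Ref.~\onlinecite{DGK}.)

\begin{proposition}\label{p:weak}
For each $c\in(0,2)$ and all sufficiently small $|\alpha|+|\gamma|$, there is a front satisfying (H1)--(H3). If $0<|\alpha|\ll|\gamma|\ll1$, then $d\ne1+\alpha\gamma$. If in addition the fixed speed $c$ is sufficiently small, then $b\ne0$ and $b_4\ne0$.
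\end{proposition}

Both propositions are proved in Appendix~\ref{a:fronts}.

\subsection{Transverse and far-field modulations}

Write $\|\cdot\|$ for the supremum norm and fix arbitrary constants $K_j$. We consider initial data
\begin{equation}\label{e:data}
A|_{t=0}=\re^{\ri\theta_0}(\Af+v_0),\qquad
\delta\|\partial_y^{j+1}\theta_0\|+\|\partial_y^j\partial_\xi\theta_0\|_{W^{1,\infty}}+\|\partial_y^jv_0\|_{W^{2,\infty}}\le K_j\delta^{j+2}\quad(j\ge0),
\end{equation}
where $\theta_0(\xi,y)$ is real and independent of $\xi$ for $\xi\ge0$. The basic example is $\re^{\ri\Phi_0(\delta y)}\Af(\xi)$, where $\Phi_0'$ is any bounded function with bounded derivatives. This includes phase slips and smooth source-sink pairs.

On the quenching line we solve
\begin{equation}\label{e:Phi}
\Phi_t=d\,\Phi_{yy}+b\,\Phi_y^2,\qquad\Phi(y,0)=\theta_0(0,y).
\end{equation}
Setting $\Phi_y=\delta\Psi(\delta y,\delta^2t)$ gives the Burgers' equation $\Psi_T=d\Psi_{YY}+b(\Psi^2)_Y$ of Ref.~\onlinecite{DGK}. In the wake we solve
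\begin{equation}\label{e:Theta}
\Theta_t=s\Theta_\xi+d_\perp\Theta_{yy}+(\gamma-\alpha)\Theta_y^2\quad(\xi<0),\qquad
\Theta=\Phi\quad(\xi\ge0),\qquad\Theta|_{t=0}=\theta_0.
\end{equation}
Along each characteristic $\xi+st=\mathrm{const}$, this has the form \eqref{e:Phi}, so both problems are solved explicitly by the Cole-Hopf transformation. Subtracting the two equations at $\xi=0$ and using \eqref{e:coef}, we find that the quench acts on the wake through the boundary condition
\begin{equation}\label{e:bc}
\Theta_\xi=\beta_2\left(\Theta_y^2+\alpha\Theta_{yy}\right)\quad\text{at }\xi=0^-.
\end{equation}
The first term imposes the selected wavenumber locally, in the spirit of the Neumann condition proposed for constant $k_y$ in Ref.~\onlinecite{Chen}. The second is a curvature correction of the same order.

\begin{theorem}\label{t:main}
Assume (H1)--(H3) and fix $\xi_0$ with $\Af(\xi_0)\ne0$. There are $C,T_0,\delta_0>0$ such that, for $0<\delta\le\delta_0$, the solution of \eqref{e:cgl} with any data \eqref{e:data} exists for $0\le t\le T_0\delta^{-4}$. On this interval, the local transverse wavenumber $\psi=\Im(A_y/A)|_{\xi=\xi_0}$ and the solution satisfy
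\begin{align}
\sup_y|\psi-\Phi_y|&\le C\delta\,(\delta^2+\delta^4t),\label{e:est1}\\
\sup_{\xi,y}\big|A-\re^{\ri\Theta}\Af\big|&\le C\delta^2\sqrt{1+t},\label{e:est2}\\
\sup_{\xi,y}\big||A|-|\Af|\big|&\le C\delta^2.\label{e:est3}
\end{align}
\end{theorem}

On diffusive times the relative error in $\psi$ is thus $\cO(\delta^2)$. Both it and the error in \eqref{e:est2} tend to zero whenever $t=o(\delta^{-4})$. By \eqref{e:est3}, no dislocations nucleate in the striped region during this time.

\subsubsection{Analytical approach}

A direct Gronwall argument loses a factor $\re^{C\delta^2t}$, so we use it only on windows of length $\delta^{-2}$, to control higher derivatives. These bounds show that the true phase solves scalar parabolic equations with small forcing, one on the quenching line and one in the wake. The scalar equations obey maximum principles, although CGL does not, and the forcing therefore accumulates only linearly in time. The delicate point is to keep the horizontal phase gradient of size $\delta^2$, which we do by doubling variables. The details are in Appendices~\ref{a:lin} and~\ref{a:main}.

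\subsubsection{Transverse sink defects}

Suppose $b\ne0$. Fix $q_\pm$ with $b(q_+-q_-)>0$ and put $k_\pm=\delta q_\pm$. The viscous shock connecting these wavenumbers is $\Phi_y=S(y-c_\mathrm{B}t)$, where
\[
S(y)=k_-+\frac{k_+-k_-}{1+\re^{-b(k_+-k_-)y/d}},\qquad c_\mathrm{B}=-b(k_++k_-).
\]
The full selected frequency suggests instead the Rankine-Hugoniot speed
\begin{equation}\label{e:cd}
c_\mathrm{d}=-\frac{\omega_\rf(k_+)-\omega_\rf(k_-)}{k_+-k_-}=c_\mathrm{B}-b_4(k_++k_-)(k_+^2+k_-^2)+\cO(\delta^5).
\end{equation}

\begin{theorem}\label{t:sink}
In Theorem~\ref{t:main}, take $v_0=0$ and $\theta_0=\theta_0(y)$ with $\theta_0'=S$. Then
\begin{equation}\label{e:sink}
\sup_y|\psi-S(y-c_\mathrm{d}t)|\le C\delta\left(\delta^2+(\delta^4t)^{3/2}\right),\qquad0\le t\le T_0\delta^{-4}.
\end{equation}
If $b_4\ne0$ and $q_++q_-\ne0$, there are $\kappa,T_1,T_2>0$ such that, for small $\delta$,
\begin{equation}\label{e:lower}
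\sup_y|\psi-\Phi_y|\ge\kappa\,\delta\,(\delta^2+\delta^4t),\qquad T_1\delta^{-2}\le t\le T_2\delta^{-4}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{a:sink}. Proposition~\ref{p:weak} supplies fronts with $b\,b_4\ne0$. Hence \eqref{e:est1} cannot be improved in general, and at $t\sim\delta^{-4}$ the error of the Burgers' prediction can be comparable to the wavenumber itself.

\section{Conclusion and discussion}

Slow modulations of a stable quenched CGL front are governed by two Burgers' equations, coupled through \eqref{e:bc}. The first acts along the quench and has the coefficients \eqref{e:coef}. The second has the coefficients of pure stripes and reshapes the emitted profile over distances $|\xi|\sim\delta^{-2}$. The description holds until $t\sim\delta^{-4}$, when an asymmetric sink can have drifted from its predicted position by a fixed fraction of its width.

Several questions remain. We verified (H1)--(H3) only for weak dispersion, so for the value $\alpha=3$ simulated in Ref.~\onlinecite{DGK} our theorems are conditional on these hypotheses. We did not treat discontinuous initial wavenumbers, and we do not claim that the rate in \eqref{e:est2} is optimal. Our proofs also use the gauge symmetry. The Swift-Hohenberg equation would require a Floquet version of Appendix~\ref{a:lin}.

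\section*{Data Availability Statement}
No data were generated and no numerical computations were used.

\appendix

\section{Phase coordinates and linear estimates}\label{a:lin}

Below, $C$ and $\kappa$ denote large and small positive constants. For functions of $(\xi,y)$, the norm $\|\cdot\|_\eta$ includes a supremum over $y$. The spectral projection onto $\ker L_0$ is $\Pi u=\ri\Af\pi_0(u)$, where $\pi_0$ is a bounded real functional on $X_\eta$ with $\pi_0L_0=0$ and $\pi_0(\ri\Af)=1$.

\subsection{The phase of a perturbation}

Choose $R>3$ with $|\Af|\ge r/2$ for $\xi\le2-R$. Let $m(\xi)\le1-R$ be smooth, equal to $\xi$ for $\xi\le-R$, and constant for $\xi\ge1-R$. Let $J$ be convolution, in both $\xi$ and $y$, with a smooth even probability density supported in $[-1,1]$. Define the linear maps
\begin{gather*}
\theta=\cP u:=\big(J\Im(u/\Af)\big)(m(\xi),y),\qquad v=u-\ri\Af\theta,\\
Qu=(v,\nabla v,\theta_\xi,\theta_{\xi\xi},\theta_{yy}),\qquad Du=(u_y,Qu).
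\end{gather*}
They commute with $\partial_y$, and $\cP(\ri\Af)=1$, $D(\ri\Af)=0$. Direct calculation gives
\begin{align}
L(\ri\Af\theta)&=\ri a\Af\Delta\theta+\ri(2a\Af'+c\Af)\theta_\xi,\label{e:Lth}\\
\Af^{-1}L(\Af W)&=L_-W+2a(\Af'/\Af-\ri k)W_\xi-2g(|\Af|^2-r^2)\Re W.\label{e:LW}
\end{align}
By \eqref{e:Lth} and an integration by parts in $\cP Lv$, the function $\cP Lu$ is a bounded linear function of $Qu$. Since $|\theta-\theta|_{\xi=0}|\le\max(-\xi,0)\|\theta_\xi\|$, we have
\begin{equation}\label{e:basic}
\|\cP Lu\|+\big\|u-\ri\Af\,\theta|_{\xi=0}\big\|_\eta\le C\|Qu\|,\qquad\|u\|\le C\|\cP u\|+\|Qu\|.
\end{equation}

We also use the hyperbolicity of $B$ as follows. Suppose $Z'=BZ+F$ on $\xi\le\xi_1$, with $Z=\cO(\re^{-\eta\xi})$ and $|F|\le F_0+F_1\re^{\kappa_0\xi}$. Integrating the unstable part of $Z$ from $\xi_1$ and the stable part from $-\infty$ gives
\begin{equation}\label{e:dich}
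|Z(\xi)|\le CF_0+C\big(F_1+|Z(\xi_1)|\big)\re^{\kappa_0\xi}.
\end{equation}

\begin{lemma}\label{l:ode}
If $u(\xi)$ lies in the domain of $L_0$, then $\|v\|_{W^{2,\infty}}+\|\theta_\xi\|_{W^{1,\infty}}\le C\|L_0u\|$. If $u(\cdot,y)$ lies in this domain for each $y$, then $\|Qu\|\le C(\|Lu\|+\|u_{yy}\|)$.
\end{lemma}

\begin{proof}
For the first claim we may subtract $\Pi u$ from $u$. Then (H3) bounds $u,u',u''$ in $X_\eta$ by $C\|L_0u\|$, which proves the claim on $\xi\ge-R$. On $\xi\le2-R$ put $W=u/\Af$ and $Z=(\Re W,W')$. Then $|Z|\le C\re^{-\eta\xi}\|L_0u\|$. As $\eta<\kappa_0$, \eqref{e:LW} gives $Z'=BZ+\cO(\|L_0u\|)$. So \eqref{e:dich} bounds $Z$ and $Z'$ by $C\|L_0u\|$. These control $\theta_\xi$, $v=\Af(W-\ri J\Im W)$, and the required derivatives on $\xi\le-R$.

For the second claim, apply the first for each $y$, with $L_0u=Lu-au_{yy}$. Because the density is even, averaging in $y$ changes $\theta$ and its $\xi$-derivatives by $\cO(\|u_{yy}\|)$. Finally, $\|\theta_{yy}\|+\|v_{yy}\|\le C\|u_{yy}\|$ and $\|v_y\|\le C(\|v\|+\|v_{yy}\|)$.
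\end{proof}

\subsection{Semigroup bounds}

The operators $L$ and $L_0$ are bounded perturbations of constant-coefficient parabolic operators. They generate analytic semigroups, not strongly continuous at $t=0$, on $L^\infty$ and its weighted versions, with the usual short-time smoothing (Ref.~\onlinecite{Lun}). The first step below uses the complex frequency shift of Refs.~\onlinecite{HZ,dRvW}. The second uses outward transport, which also underlies Ref.~\onlinecite{BNSZ}.

\begin{lemma}\label{l:semi}
For all $t>0$, $\|\re^{tL}w\|+t^{1/2}\|D\re^{tL}w\|\le C\|w\|$.
\end{lemma}

\begin{proof}
\emph{Step 1: kernels.} Let $\Lambda(p)$ be either $L_0-ap^2$ on $X_\eta$, with $p\in\C$, or the matrix $\hat L_-(p)-\ri sp_1$, with $p\in\C^2$. Writing $p=p'+\ri p''$, we claim that
\begin{equation}\label{e:symb}
\|\re^{t\Lambda(p)}\|\le C\re^{(-\kappa|p'|^2+C|p''|^2)t},
\end{equation}
and that $t\Lambda(p)\re^{t\Lambda(p)}$ obeys a bound of the same form for $t\ge1$.

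For $|p|\le p_0$, with $p_0$ small, split off the critical eigenvalue. It is a negative definite quadratic form in $p$ up to $\cO(|p|^3)$, and the rest of the semigroup decays exponentially. This gives both bounds. For real $p$ with $|p|\ge p_0$, \eqref{e:symb} follows from (H2) and (H3) on compact sets, and from the dominant term $-a|p|^2$ for large $p$. For complex $p$ with $|p|\ge p_0$, we have $\|\Lambda(p)-\Lambda(p')\|\le C|p||p''|$. The bounded perturbation estimate and Young's inequality then give \eqref{e:symb}. In this range a factor $\re^{-\kappa t}$ can be extracted from \eqref{e:symb} by changing constants, and $\|\Lambda(p)\re^{\Lambda(p)/2}\|\le C\re^{C|p''|^2}$. This gives the second bound.

Now shift the contour in the inverse Fourier transform, taking $p''$ to be a small multiple of $y/t$ or of $(\xi+st,y)/t$, respectively. The operator-valued kernel $G_0(t,y)$ of $\re^{tL}$ and the matrix kernel $G$ of $\re^{tL_-}$ then satisfy
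\[
\|G_0(t,y)\|_{X_\eta\to X_\eta}\le Ct^{-1/2}\re^{-\kappa y^2/t},\qquad|G(t,\xi,y)|\le Ct^{-1}\re^{-\kappa((\xi+st)^2+y^2)/t}.
\]
For $t\ge1$, applying $\partial\in\{\partial_y,\partial_t\}$ improves each bound by a factor $t^{-1/2}$.

\emph{Step 2: removing the weight.} Let $u=\re^{tL}w$ with $\|w\|=1$. Step 1 and short-time smoothing give $\|(u,u_\xi)\|_\eta+t^{1/2}\|\partial(u,u_\xi)\|_\eta\le C$ for $t\ge2$. Let $U=\zeta u/\Af$, where $\zeta(\xi)$ is a smooth cutoff equal to $1$ for $\xi\le-R$ and $0$ for $\xi\ge1-R$. By \eqref{e:LW},
\[
U(t)=G(t-2)*U(2)+\int_2^tG(t-\tau)*F(\tau)\,d\tau,\qquad|F|+\tau^{1/2}|\partial F|\le C\re^{-(\kappa_0-\eta)|\xi|}.
\]
Since $s>0$,
\begin{equation}\label{e:trans}
\sup_\xi\int_0^\infty t^{-1/2}\re^{-\kappa(\xi+st)^2/t}\,dt<\infty,
\end{equation}
and so $U$ is bounded. To estimate $\partial U$ for $t\ge4$, put the derivative on $G$ for $\tau<t/2$ and on $F$ for $\tau>t/2$. Both parts are $\cO(t^{-1/2})$ by \eqref{e:trans}. For $\partial=\partial_t$ there is also the boundary term $G(t/2)*F(t/2)$, which is $\cO(t^{-1/2})$ because $F$ is localized in $\xi$.

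Thus $\|u\|\le C$ and $\|u_y\|+\|Lu\|\le Ct^{-1/2}$ for $t\ge1$. The semigroup property gives $\|u_{yy}\|\le Ct^{-1}$, and Lemma~\ref{l:ode} bounds $Qu$. For $t\le1$, use $\|Du\|\le C\|u\|_{W^{1,\infty}}$.
\end{proof}

\section{Continuation and stability of fronts}\label{a:fronts}

\subsection{Proof of Proposition~\ref{p:coef}}

We use the implicit function theorem, as was done for oblique Swift-Hohenberg fronts in Ref.~\onlinecite{GS18}. Let $\mathcal Y$ consist of the $u$ in the domain of $L_0$ with $\pi_0(u)=0$ and $L_0u\in L^\infty$, normed by $\|L_0u\|$. Insert $\re^{\ri\theta}(\Af+v)$ into \eqref{e:tw}, with frequency $\omega+\Omega$, and cancel $\re^{\ri\theta}$. By Lemma~\ref{l:ode}, the result is a polynomial map of $(u,\Omega)\in\mathcal Y\times\R$ and $(k_y^2,\alpha,\gamma)$ into $L^\infty$. Its derivative $(u,\Omega)\mapsto L_0u-\ri\Omega\Af$ is an isomorphism by (H3). We obtain solutions analytic in $(k_y^2,\alpha,\gamma)$. As $\xi\to\pm\infty$ they stay near the hyperbolic equilibria given by $A=0$ and by the stripe, so they converge and are fronts.

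Differentiating in $k_y^2$ and applying $\pi_0$ gives $b=-\pi_0(a\Af)$. First-order eigenvalue perturbation gives $d=\pi_0(\ri a\Af)$. Since $\pi_0$ is real-linear,
\[
b=-\pi_0(\Af)-\alpha,\qquad d=1-\alpha\pi_0(\Af)=1+\alpha^2+\alpha b.
\]
As $s\ne0$, \eqref{e:disp} determines $k_{x,\rf}$ analytically and gives $b=\gamma-\alpha+s\beta_2$. \qed

\subsection{Proof of Proposition~\ref{p:weak}}

\emph{The real front.} Let $\alpha=\gamma=\omega=0$ and $0\le c<2$. A positive front is known to exist (Ref.~\onlinecite{MS}), and we recall why. For $\chi=1$ the origin of the $(A,A')$-plane is a focus or a center, so the unstable manifold of $(1,0)$ runs through $A'<0$ to the axis $A=0$. For $\chi=-1$ the stable manifold of the origin is a graph over $A>0$ lying in $A'<0$. The two curves cross. Thus (H1) holds for $c>0$, with $k=0$ and $s=c$. The symbol $\hat L_-$ has eigenvalues $\ri cp_1-|p|^2$ and $\ri cp_1-|p|^2-2$, so (H2) holds, and $\kappa_0<c$.

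On imaginary and real parts, $L_0$ acts as $\mathcal S=\partial_\xi^2+c\partial_\xi+\chi-\Af^2$ and $-\mathcal H=\mathcal S-2\Af^2$. For $0<\eta<c$ and $\Re\lambda\ge0$, the asymptotic decay rates show that $L_0-\lambda$ is Fredholm of index zero on $X_\eta$. They also show that its null functions are bounded at $-\infty$ and $\cO(\re^{-c\xi})$ at $+\infty$. These functions therefore lie in $L^2(\re^{c\xi}d\xi)$, where $\mathcal S$ is self-adjoint and
\[
\langle f,\mathcal Sf\rangle=-\int\re^{c\xi}\Af^2\,|(f/\Af)'|^2\,d\xi.
\]
So the only spectrum in $\Re\lambda\ge0$ is $\lambda=0$, with eigenfunction $\ri\Af$. It is algebraically simple because $\langle\Af,\Im u\rangle$ vanishes on the range of $L_0$. Since $a=1$, (H3) holds with $d=1$.

\emph{Persistence.} The previous subsection continues the front to small $(\alpha,\gamma)$. After conjugation by $\re^{\ri\theta}$, the coefficients of $L_0$ change by uniformly small amounts. For $\Re\lambda\ge0$ and $(\lambda,\ell)$ away from the origin, the unperturbed resolvent $(\lambda+\ell^2-L_0)^{-1}$ is $\cO((|\lambda|+\ell^2)^{-1})$ and is bounded into the domain. A Neumann series thus excludes spectrum there. Near the origin the simple eigenvalue persists. It vanishes at $\ell=0$ by gauge invariance, and $d$ stays near $1$. This proves (H3), and the same argument for $\hat L_-$ proves (H2).

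\emph{Coefficients.} Let $A$ be the real front with $n=1-k_y^2$, and define $\mathcal H$ accordingly. Put $I_j(n)=\int\re^{c\xi}A^jd\xi$ and $h=I_4/I_2$. Differentiating \eqref{e:tw} in $\gamma$ and pairing the imaginary part with $A$ gives $\partial_\gamma\omega_\rf=-h(n)$ at $\alpha=\gamma=0$. By analyticity,
\begin{equation}\label{e:bh}
b=\gamma h'(1)+\cO(|\alpha|+\gamma^2),\qquad b_4=-\tfrac12\gamma h''(1)+\cO(|\alpha|+\gamma^2).
\end{equation}
The positive operator $\mathcal H$ satisfies $\mathcal HA=2A^3$ and $\mathcal H\partial_nA=A$. Hence $I_4'=2I_2$ and $I_2'=2\langle A,\mathcal H^{-1}A\rangle$, and
\[
h'=2-\frac{\langle A,\mathcal HA\rangle\langle A,\mathcal H^{-1}A\rangle}{\langle A,A\rangle^2}<1.
\]
The Cauchy-Schwarz inequality is strict here because $A$ is not an eigenfunction of $\mathcal H$. Since $d-d_\perp=\alpha(\alpha+b-\gamma)$, \eqref{e:bh} gives $d\ne d_\perp$ for $0<|\alpha|\ll|\gamma|\ll1$.

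Finally, $\mathcal H$ is invertible at $c=0$, so the real front is smooth in $(n,c)$ there, and for small $c$ we use this branch. The functions $\tilde I_2=I_2-n/c$ and $\tilde I_4=I_4-n^2/c$ extend smoothly to $c=0$, and $\tilde I_4'=2\tilde I_2$. Moreover, $h=n+c(\tilde I_4/n-\tilde I_2)|_{c=0}+\cO(c^2)$ in $C^2$. At $c=0$,
\[
A'=-(n-A^2)/\sqrt2\quad(\xi<0),\qquad A'=-A\sqrt{2-n+A^2/2}\quad(\xi>0),\qquad A(0)=n/2.
\]
Integrating with respect to $A$ gives $\tilde I_2=2\sqrt2-\sqrt{2n}-2\sqrt{2-n}$ and $\tilde I_4(1)=\frac83(1-\sqrt2)$. Therefore $h'(1)=1+\cO(c)$ and
\[
h''(1)=c\,\big(2\tilde I_2'-4\tilde I_2+2\tilde I_4-\tilde I_2''\big)(1)+\cO(c^2)=c\left(\tfrac{89}{6}-\tfrac{127}{12}\sqrt2\right)+\cO(c^2).
\]
Both are nonzero for small $c>0$, and \eqref{e:bh} completes the proof. \qed

\section{Derivation and validity of the modulation equations}\label{a:main}

This appendix proves Theorem~\ref{t:main}. Maximum principles are applied only to scalar parabolic equations with bounded coefficients and to functions of at most linear growth.

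\subsection{Modulational coordinates}

We write $A=\re^{\ri\theta}(\Af+v)$, where $\theta$ and $v$ are obtained from a single unknown $u=\ri\Af\theta+v$ as in Appendix~\ref{a:lin}. This combination is familiar from the stability theory of wave trains (Ref.~\onlinecite{JNRZ}). By \eqref{e:Lth}, equation \eqref{e:cgl} becomes $u_t+\ri v\cP u_t=Lu+N_0$, where
\[
N_0=-a|\nabla\theta|^2(\Af+v)+\ri a(2\nabla\theta\cdot\nabla v+v\Delta\theta)+\ri c\theta_\xi v-g(\overline{\Af}v^2+2\Af|v|^2+|v|^2v).
\]
For small $\|v\|$ this is the semilinear equation
\begin{equation}\label{e:u}
u_t=Lu+\cN(Du),\qquad\cN=(1+\ri v\cP)^{-1}(N_0-\ri v\cP Lu).
\end{equation}
The map $\cN$ is analytic on a ball in $L^\infty$, vanishes to second order at $0$, and commutes with translations in $y$.

To represent the data, put $u_0=\ri\Af\theta_0+w_0$ and $\epsilon=\cP u_0-\theta_0=\epsilon_0+\cP w_0$. By \eqref{e:data} and the evenness of the density, $\epsilon_0=\cP(\ri\Af\theta_0)-\theta_0$ satisfies $\|\partial_y^j\epsilon_0\|_{W^{2,\infty}}\le C\delta^{j+2}$. The initial condition is equivalent to
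\[
w_0=\re^{-\ri\epsilon}v_0+(\re^{-\ri\epsilon}-1+\ri\epsilon)\Af.
\]
The right side is a contraction on a small ball in $W^{2,\infty}$. Solving and differentiating in $y$ shows that $w_0$ and $\epsilon$ obey the same bounds as $\epsilon_0$. Hence
\begin{equation}\label{e:u0}
\delta\|\partial_y^jDu_0\|+\|\partial_y^jLu_0\|\le C\delta^{j+2}.
\end{equation}
Duhamel's formula for $u-u_0\in W^{1,\infty}$ gives a local solution of \eqref{e:u}, which continues as long as $\|Du\|$ is small. It depends smoothly on $(Du_0,Lu_0)$, hence on translations in $y$, and on $t>0$ (Refs.~\onlinecite{Hen,Lun}).

Suppose that $\|Du\|\le M\delta$ on $[t',t]$, where $\tau=t-t'\le\delta^{-2}$, and that $w_t=Lw+\cN'(Du)Dw+F$. Lemma~\ref{l:semi} and the singular Gronwall inequality give
\begin{equation}\label{e:G}
\|w(t)\|+\tau^{1/2}\|Dw(t)\|\le C\|w(t')\|+C\tau^{1/2}\sup_{t'<t''\le t}(t''-t')^{1/2}\|F(t'')\|,
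\end{equation}
with $C=C(M)$. Lemma~\ref{l:semi} also gives $\|Du(t)\|\le C\delta+Ct^{1/2}(\delta^2+\sup_{[0,t]}\|Du\|^2)$. Combining this with \eqref{e:G} for $w=u_t$, we find $M_0$ and $\tau_0\in(0,1)$ such that
\begin{equation}\label{e:B}
\|Du\|\le M\delta,\qquad\|u_t\|\le M\delta^2
\end{equation}
holds with $M=M_0$ up to time $t_0=\tau_0\delta^{-2}$.

We now assume \eqref{e:B} on $(0,t_1]$, where $M>M_0$, $t_0\le t_1\le T_0\delta^{-4}$, and $T_0\le1$. Constants $C$ and $\cO$-terms may depend on $M$, but not on $t_1$, $T_0$, or $\delta$. Constants $C_0$ are also independent of $M$. We choose $M$, then $T_0$, then $\delta_0$.

\subsection{Higher derivatives}

\begin{lemma}\label{l:reg}
Let $\mu(t)=\max(\delta,t^{-1/2})$. For each $j\ge0$ and $0<t\le t_1$,
\[
\|\partial_y^jDu\|\le C\delta^{j+1},\qquad\|\partial_y^ju_t\|+\|\partial_y^jQu\|\le C\delta^{j+2},\qquad\|\partial_y^jDu_t\|\le C\delta^{j+2}\mu.
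\]
For $t\ge1$, also $\|Du_{tt}\|\le C\delta^2\mu^2$.
\end{lemma}

\begin{proof}
We use induction on $j$. For $j\ge1$, $w=\partial_y^ju$ is $\cO(\delta^j)$ and solves the linearized equation with $F=\cO(\delta^{j+2})$. For $t\ge\delta^{-2}$, \eqref{e:G} with $\tau=\delta^{-2}$ gives the first bound. For smaller $t$, apply \eqref{e:G} to $w-w(0)$, whose forcing is $\cO(\delta^{j+2})$ by \eqref{e:u0}.

Next, $w=\partial_y^ju_t$ has $F=\cO(\delta^{j+3}\mu)$ by induction. For $t\le\delta^{-2}$, both bounds on $w$ follow from \eqref{e:G} with $t'=0$. For $t\ge\delta^{-2}$, the bound $\|w\|\le C\delta^{j+2}$ is \eqref{e:B} if $j=0$, and follows from the bound on $\partial_y^{j-1}Du_t$ otherwise. Then \eqref{e:G} with $\tau=\delta^{-2}$ bounds $Dw$. Lemma~\ref{l:ode}, with $Lu=u_t-\cN$, now bounds $\partial_y^jQu$.

For $w=u_{tt}$ we have $F=\cN''[Du_t,Du_t]=\cO(\delta^4\mu^2)$. Taking $\tau=\mu(t)^{-2}/2\le t/2$ in \eqref{e:G} gives
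\begin{equation}\label{e:utt}
\|Du_{tt}(t)\|\le C\mu\big(\|u_{tt}(t-\tau)\|+\delta^4\big).
\end{equation}
By \eqref{e:u} and \eqref{e:basic}, $\|\cP u_{tt}\|\le C\|Du_t\|$, and therefore
\[
\|u_{tt}(t)\|\le C\delta^2\mu+C\mu\|u_{tt}(t-\tau)\|.
\]
On any fixed compact subinterval of $(0,\infty)$ we have $\|u_{tt}\|\le C\delta^2$. Indeed, $u-u_0$ depends smoothly on $t$, on $Du_0$, and on $Lu_0+\cN(Du_0)=\cO(\delta^2)$, and it vanishes with the last quantity. Beyond a fixed time $C\mu\le1/2$, so $\|u_{tt}\|\le C\delta^2$ for all $t\ge1/2$. Reinserting this gives $\|u_{tt}\|\le C\delta^2\mu$, and \eqref{e:utt} finishes the proof.
\end{proof}

In particular, $\theta_y=\cO(\delta)$, $Qu=\cO(\delta^2)$, and $v_y=\cO(\delta^3)$. Inspecting \eqref{e:u}, we find
\begin{equation}\label{e:N}
\|\partial_y^j(\cN+a\Af\theta_y^2)\|\le C\delta^{j+4},\qquad\|\partial_t\cN\|\le C\delta^3\mu.
\end{equation}
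The reduced phases satisfy, for all time,
\begin{equation}\label{e:CH}
|\partial_y^j\Phi|+|\partial_y^j\Theta|\le C_0\delta^j\qquad(j\ge1).
\end{equation}
Indeed, for $b\ne0$ the function $E=\re^{b\Phi/d}$ solves the heat equation, which preserves the inequalities $|\partial_y^jE|\le C_0\delta^jE$. For $b=0$, \eqref{e:Phi} is itself the heat equation. The same argument applies to $\Theta$ along characteristics.

\subsection{The quenching line}

Write $u=\ri\Af\phi+w$ with $\phi(y,t)=\pi_0(u)$. By \eqref{e:basic} and Lemma~\ref{l:reg},
\begin{equation}\label{e:w}
\|\partial_y^j(w,\theta-\phi)\|_\eta\le C\delta^{j+2},\qquad\|\partial_y^j\partial_t(w,\theta-\phi)\|_\eta\le C\delta^{j+2}\mu.
\end{equation}
Applying $\pi_0$ to \eqref{e:u} and using \eqref{e:N} gives
\begin{equation}\label{e:phi}
\phi_t=d\phi_{yy}+b\phi_y^2+f_0,\qquad f_0=\pi_0\big(aw_{yy}+\cN+a\Af\phi_y^2\big)=\cO(\delta^4).
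\end{equation}
The error $e=\phi-\Phi$ solves $e_t=de_{yy}+b(\phi_y+\Phi_y)e_y+f_0$, with $e=\cO(\delta^2)$ and $e_y=\cO(\delta^3)$ initially. The maximum principle yields
\begin{equation}\label{e:e}
\|\phi-\Phi\|\le C(\delta^2+\delta^4t).
\end{equation}
The drift is $\cO(\delta)$. Duhamel's formula for the heat semigroup and Gronwall's inequality, on $[0,t]$ if $t\le\delta^{-2}$ and on $[t-\delta^{-2},t]$ otherwise, therefore give
\begin{equation}\label{e:ey}
\|e_y(t)\|\le C\delta\Big(\delta^2+\sup_{[0,t]}\|e\|\Big).
\end{equation}
At $\xi=\xi_0$ we have $\psi=\theta_y+\Im(v_y/(\Af+v))=\phi_y+\cO(\delta^3)$. This proves \eqref{e:est1} on $[0,t_1]$, and $\|v\|\le C\delta^2$ proves \eqref{e:est3}.

\subsection{The wake}

Let $t\ge1$ and $\xi\le-R$, and put $\cE=\delta^2(\mu^2+\re^{\kappa_0\xi})$. The function $W=J(u/\Af)$ has imaginary part $\theta$. By \eqref{e:LW}, \eqref{e:N}, and Lemma~\ref{l:reg}, it solves $W_t=L_-W+H$, where
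\[
|H+a\theta_y^2|+|H_\xi|+|H_{\xi\xi}|+|H_{\xi t}|\le C\cE.
\]
Here we used that $\partial_\xi(\theta_y^2)$ and $\partial_y^2(\theta_y^2)$ are $\cO(\delta^4)$, and we let further $\xi$-derivatives fall on the kernel of $J$.

The vector $Z=(\Re W,W_\xi)$ and its $\xi$-derivatives are bounded linear functions of $Qu$, so they inherit the bounds of Lemma~\ref{l:reg}. Moreover,
\[
Z_\xi=BZ+\big(0,\;a^{-1}(W_t-H)-W_{yy}\big).
\]
Apply $\partial_\xi$, $\partial_\xi\partial_t$, and $\partial_\xi^2$ in turn. Up to $\cO(\cE)$, the resulting forcing terms are bounded by multiples of $|Z_t|$, $|Z_{tt}|$, and $|Z_{\xi t}|$. Hence \eqref{e:dich} gives successively
\begin{equation}\label{e:Z}
|Z_\xi|\le C(\delta^2\mu+\cE),\qquad|Z_{\xi t}|\le C\cE,\qquad|Z_{\xi\xi}|\le C\cE.
\end{equation}

Write $W=g\rho+\ri\sigma$ with $\rho,\sigma$ real, so that $\rho=\Re W$ and $\sigma=\theta-\gamma\rho$. Then
\begin{align}
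\sigma_t&=d_\perp\Delta\sigma+s\sigma_\xi+(1+\gamma^2)(\alpha\Delta\rho+2k\rho_\xi)+\Im(\bar gH),\label{e:sig}\\
\rho_t&=(1-\alpha\gamma)\Delta\rho+(c-2(\alpha+\gamma)k)\rho_\xi-2r^2\rho-\alpha\Delta\sigma-2k\sigma_\xi+\Re H.\label{e:rho}
\end{align}
Differentiating \eqref{e:rho} in $\xi$ and using \eqref{e:Z} gives $r^2\rho_\xi=-k\sigma_{\xi\xi}+\cO(\cE)$. Also $\Delta\rho=\cO(\cE)$ and $\theta_y^2=\sigma_y^2+\cO(\delta^4)$. Thus \eqref{e:sig} becomes the scalar equation
\begin{equation}\label{e:scalar}
\sigma_t=s\sigma_\xi+d_\parallel\sigma_{\xi\xi}+d_\perp\sigma_{yy}+(\gamma-\alpha)\sigma_y^2+f,\qquad|f|\le C\cE.
\end{equation}

We claim that
\begin{equation}\label{e:thTh}
\|\theta-\Theta\|\le C\delta^2\sqrt{1+t},
\end{equation}
which gives \eqref{e:est2} on $[0,t_1]$. For $t\le1$, both phases equal $\theta_0+\cO(\delta^2)$. For $\xi\ge0$, the claim follows from \eqref{e:w} and \eqref{e:e}.

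So fix $\xi_*<0$ and $t_*\in[1,t_1]$. Follow the characteristic $\hat\xi(t)=\xi_*+s(t_*-t)$ back to the time $t_e=\max(1,t_*+\xi_*/s)$, and let $\Xi(y,t)=\Theta(\hat\xi(t),y,t)$. By the two cases just treated, $|\theta(\hat\xi(t_e),y,t_e)-\Xi(y,t_e)|\le C\delta^2\sqrt{t_*}$. On $\xi\le-R$ we have $\cK(\sigma-\Xi)=f$, where
\[
\cK=\partial_t-s\partial_\xi-d_\parallel\partial_\xi^2-d_\perp\partial_y^2-(\gamma-\alpha)(\sigma_y+\Xi_y)\partial_y.
\]
With $x=\xi-\hat\xi(t)+R+\sqrt{t_*}$, define the barrier
\[
\Gamma=\delta^2\Big[C_1(1-\re^{\kappa_0\xi})+C_2\sqrt{t_*+x^2}+C_3\int_{t_e}^t\big(t_*^{-1/2}+\mu^2\big)\,d\tau\Big].
\]
Since $(\partial_t-s\partial_\xi)x=0$,
\[
\cK\Gamma\ge\delta^2\big[C_1s\kappa_0\re^{\kappa_0\xi}+(C_3-d_\parallel C_2)t_*^{-1/2}+C_3\mu^2\big].
\]
Recall that $|\theta_\xi|+|\sigma_\xi|+|\theta-\sigma|\le C\delta^2$, and note that $x\ge\sqrt{t_*}$ at $\xi=-R$. Choosing $C_1,C_2,C_3$ large in this order, we obtain $\cK\Gamma\ge|f|$, as well as $\Gamma_\xi\ge|\sigma_\xi|$ at $\xi=-R$ and $\Gamma\ge|\sigma-\Xi|$ at $t=t_e$. The maximum principle with a Neumann condition gives $|\sigma-\Xi|\le\Gamma$ for $t_e\le t\le t_*$. At $(\xi,t)=(\xi_*-R,t_*)$,
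\[
\Gamma\le C\delta^2(\sqrt{t_*}+\log t_*+\delta^2t_*)\le C\delta^2\sqrt{t_*}.
\]
This proves \eqref{e:thTh}.

\subsection{Closing the estimates}

By \eqref{e:thTh}, $\|\theta-\Theta\|\le CT_0^{1/2}$ for small $\delta$. By Lemma~\ref{l:reg} and \eqref{e:CH}, $\|\partial_y^3(\theta-\Theta)\|\le C\delta^3$. Interpolation gives $\|\partial_y^j(\theta-\Theta)\|\le CT_0^{1/6}\delta^j$ for $j=1,2$. For small $T_0$ and $\delta$ we conclude that
\begin{equation}\label{e:imp}
\|\theta_y\|\le C_0\delta,\qquad\|\theta_{yy}\|\le C_0\delta^2,\qquad\|Du\|\le C_0\|\theta_y\|+C\delta^2\le C_0\delta.
\end{equation}

It remains to bound $u_t$ for $t\ge t_0$, where $\mu\le C_0\delta$. Since $\|Qu_t\|\le C\delta^3$, it suffices by \eqref{e:basic} to bound $\theta_t$. Equations \eqref{e:w}, \eqref{e:phi}, and \eqref{e:imp} give $|\theta_t|\le C_0\delta^2$ at $\xi=0$. As $|\theta_{\xi t}|\le C\delta^3$, such a bound holds for all $\xi\ge\xi_\delta:=-\delta^{-1/2}$. For $\xi\le\xi_\delta$ we have $|f|\le F_0:=C\delta^4$ and $|\sigma_{\xi\xi}|+|\rho_t|\le C\delta^3$. So \eqref{e:scalar} gives
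\begin{equation}\label{e:tx}
|\theta_t-s\sigma_\xi|\le C_0\delta^2\qquad(\xi\le\xi_\delta).
\end{equation}
It follows that $|\sigma_\xi|\le C_0\delta^2$ at $\xi=\xi_\delta$. The same holds at $t=t_0$, where \eqref{e:B} is true with $M_0$.

We propagate this bound by Kruzhkov's doubling of variables; see Ref.~\onlinecite{AC}. On $\xi'\le\xi\le\xi_\delta$, the difference $V=\sigma(\xi,y,t)-\sigma(\xi',y,t)$ satisfies
\[
\big|V_t-s(V_\xi+V_{\xi'})-d_\parallel(V_{\xi\xi}+V_{\xi'\xi'})-d_\perp V_{yy}-\varsigma V_y\big|\le2F_0,
\]
with the bounded drift $\varsigma=(\gamma-\alpha)(\sigma_y(\xi)+\sigma_y(\xi'))$. With $x=\xi-\xi'$, put
\[
\Gamma=C_0\delta^2x+2F_0\int_0^{t-t_0}\operatorname{erf}\Big(x\big/\sqrt{8d_\parallel\tau}\Big)\,d\tau,
\]
which solves $\Gamma_t-2d_\parallel\Gamma_{xx}=2F_0$ for $x>0$. We have $|V|\le\Gamma$ at $t=t_0$ and at $x=0$, and $|V_\xi|\le\Gamma_x$ at $\xi=\xi_\delta$. The maximum principle gives $|V|\le\Gamma$. Dividing by $x$ and letting $x\to0$,
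\[
|\sigma_\xi|\le C_0\delta^2+C\delta^4\sqrt{t_1}\le\big(C_0+CT_0^{1/2}\big)\delta^2.
\]
For small $T_0$, \eqref{e:tx} now yields $\|u_t\|\le C_0\delta^2$.

Thus \eqref{e:B} holds on $(0,t_1]$ with a constant $C_0\ge M_0$ independent of $M$. Choose $M=2C_0$. By continuity in $t$, the solution and \eqref{e:B} extend to $t_1=T_0\delta^{-4}$, which proves Theorem~\ref{t:main}. \qed

\section{Derivation of the defect speed}\label{a:sink}

\subsection{The next term in the phase equation}

We first show that, for all data \eqref{e:data}, the forcing in \eqref{e:phi} satisfies
\begin{equation}\label{e:P}
f_0=P[\phi]+\cO(\delta^4\mu),\qquad P[\phi]=b_4\phi_y^4+c_1\phi_y^2\phi_{yy}+c_2\phi_{yy}^2+c_3\phi_y\phi_{yyy}+c_4\phi_{yyyy},
\end{equation}
with constants $c_i$ that do not depend on the solution.

Apply $L_0^{-1}(1-\Pi)$ to \eqref{e:u}. Since $(1-\Pi)(\ri\Af)=0$, estimates \eqref{e:N} and \eqref{e:w} give
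\[
w=w_*(\xi)\,(\phi_y^2+\alpha\phi_{yy})+\tilde w,\qquad w_*=L_0^{-1}(1-\Pi)\Af,\qquad\|\partial_y^j(\tilde w,\tilde w_\xi)\|_\eta\le C\delta^{j+2}\mu.
\]
Insert this into $\theta=J\phi+\cP w$ and Taylor expand the averages in $y$. Each of $\theta-\phi$, $v$, $v_\xi$, $\theta_\xi$, $\Delta\theta$, and $\cP Lu$ then has the form $f_1(\xi)\phi_{yy}+f_2(\xi)\phi_y^2$, up to an error whose $j$th $y$-derivative is $\cO(\delta^{j+2}\mu)$ in $\|\cdot\|_\eta$. By Lemma~\ref{l:ode} applied to $w_*$, the fixed profiles $f_1,f_2$ are bounded, except that those for $\theta-\phi$ may grow linearly.

Up to $\cO(\delta^6)$ in $\|\cdot\|_\eta$, the expression $\cN+a\Af\phi_y^2$ consists of $-2a\Af\phi_y(\theta-\phi)_y+2\ri a\phi_yv_y$ and of products, with bounded coefficients, of two factors from the list $v,\bar v,v_\xi,\theta_\xi,\Delta\theta,\cP Lu,\phi_y^2$. Replace the factors by their expansions one at a time, estimating the other factor in the supremum norm. Applying $\pi_0$ gives \eqref{e:P}, with some coefficient in front of $\phi_y^4$. To identify it, use the oblique front with $k_y=\delta$. It satisfies \eqref{e:data} by Appendix~\ref{a:fronts} and has $\phi=\delta y+(\omega_\rf(\delta)-\omega)t$. Evaluating at $t=\delta^{-2}$ and letting $\delta\to0$ shows that the coefficient is $b_4$.

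\subsection{Proof of Theorem~\ref{t:sink}}

Let $\Omega_\pm=\omega_\rf(k_\pm)-\omega$, and define
\[
\Phi^\sharp=\frac db\log\sum_\pm\re^{b(k_\pm y+\Omega_\pm t)/d},\qquad z=\frac bd(k_+-k_-)(y-c_\mathrm{d}t),\qquad p=\frac1{1+\re^{-z}}.
\]
Then $\Phi^\sharp_y=k_+p+k_-(1-p)=S(y-c_\mathrm{d}t)$, and by gauge invariance we may assume $\theta_0=\Phi^\sharp|_{t=0}$. Direct calculation gives
\[
\Phi^\sharp_t-d\Phi^\sharp_{yy}-b(\Phi^\sharp_y)^2=b_4\big(k_+^4p+k_-^4(1-p)\big)+\cO(\delta^6).
\]
As in \eqref{e:e}, $e=\phi-\Phi^\sharp$ is $\cO(\delta^2+\delta^4t)$. Interpolating with $\|\partial_y^8e\|\le C\delta^8$ gives $\|\partial_y^je\|\le C\delta^j(\delta^2+\delta^4t)^{1/2}$ for $j\le4$. Moreover, $P[\Phi^\sharp]$ is $\delta^4$ times a fixed polynomial in $p$, and it equals $b_4k_+^4$ at $p=1$ and $b_4k_-^4$ at $p=0$. With $\cK=\partial_t-d\partial_y^2-2b\Phi^\sharp_y\partial_y$, \eqref{e:P} therefore yields
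\[
|\cK e-be_y^2|\le C\delta^4\big(p(1-p)+\mu+(\delta^4t)^{1/2}\big).
\]

One checks that $\cK p=(c_\mathrm{B}-c_\mathrm{d})p_y=\cO(\delta^4)\,p(1-p)$. The bounded function $E=-p\log p-(1-p)\log(1-p)\ge0$ thus satisfies
\[
\cK E=dz_y^2\,p(1-p)+\cO(\delta^4),\qquad E_y=\cO(\delta),
\]
and $z_y$ is a fixed nonzero multiple of $\delta$. For large $C_1$ and then large $C_2$, the functions $\pm\Gamma$, with
\[
\Gamma=C_1\delta^2(1+E)+C_2\delta^4\int_0^t\big(\mu+(\delta^4\tau)^{1/2}\big)\,d\tau,
\]
are therefore a super- and a subsolution for $e$. Hence $|e|\le\Gamma\le C(\delta^2+(\delta^4t)^{3/2})$. Estimate \eqref{e:ey} applies to this $e$ as well, and $\psi=\phi_y+\cO(\delta^3)$. This proves \eqref{e:sink}.

If $b_4(q_++q_-)\ne0$, then $|c_\mathrm{d}-c_\mathrm{B}|$ is comparable to $\delta^3$ by \eqref{e:cd}. The profile $S$ has slope comparable to $\delta^2$ over distances of order $\delta^{-1}$. So
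\[
\sup_y|S(y-c_\mathrm{d}t)-S(y-c_\mathrm{B}t)|\ge\kappa\delta^5t\qquad(t\le\delta^{-4}).
\]
For $T_1$ large and $T_2$ small, this is at least twice the right side of \eqref{e:sink} on $[T_1\delta^{-2},T_2\delta^{-4}]$, and \eqref{e:lower} follows. \qed

\end{document}
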